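\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Elliptic WDVV solutions and complex hyperbolic geometry]{Elliptic Solutions of the WDVV equations and Complex Hyperbolic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{WDVV equations, Jacobi groups, twisted periods, complex hyperbolic structures, ball quotients}
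\subjclass{53D45, 32Q30, 22E40, 11F50}

\begin{abstract}
The twisted periods of Strachan's elliptic solutions of the WDVV equations, for the root systems $G_2,F_4,E_6,E_7$ and $E_8$, are shown to take values in a complex ball. The orbit spaces of the corresponding Jacobi groups therefore carry continuous families of complex hyperbolic metrics with cone singularities, in dimensions $3,5,7,8$ and $9$. This is the elliptic counterpart of the theory of Deligne--Mostow and Couwenberg--Heckman--Looijenga.

The monodromy is calculated explicitly, and positivity is obtained from a maximum principle. In the range considered, exactly $23$ parameter values identify the orbit space with an open subset of a ball quotient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A flat connection with poles along the mirrors of a reflection group may have a hidden positivity property: its solutions map the complement of the mirrors into a complex ball. The complement then acquires a complex hyperbolic metric, whose cone angles vary with the parameters of the connection, and at special angles it becomes an open part of a ball quotient. Root systems may be finite, affine or elliptic, so one expects three theories of this kind:
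\[
\left\{\begin{array}{c}\text{mirrors in a}\\ \text{projective space}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{mirrors in an}\\ \text{algebraic torus}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{mirrors in a family}\\ \text{of abelian varieties}\end{array}\right\}.
\]
The first two are known. In this paper the third is constructed for the exceptional Weyl groups. The connection comes from the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations, so we start with these.

\subsection{Twisted periods}

Let $g$ be a constant non-degenerate metric on a complex vector space. A function $F$ satisfies the WDVV equations if the product defined by $g(a\star b,c)=\partial_a\partial_b\partial_cF$ is associative.

\begin{defn}[\cite{Dub}]
A twisted period of $F$, with parameter $k\in\C$, is a solution of
\begin{equation}\label{twisted}
\partial_a\partial_b\phi=k\,\partial_{a\star b}\phi
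\end{equation}
for all constant vector fields $a,b$.
\end{defn}

\noindent The WDVV equations say that this system is integrable for every $k$.

\subsection{Examples}

For the rational solutions attached to Coxeter groups, (\ref{twisted}) is the Dunkl system of Couwenberg, Heckman and Looijenga \cite{CHL}. They found a range of parameters in which it defines a complex hyperbolic structure, and conditions under which it gives a ball quotient. Type $A$ belongs to the theory of Deligne and Mostow \cite{DM} and Thurston \cite{Th}. The trigonometric theory is due to Heckman and Looijenga \cite{HL} and Shen \cite{Shen}.

On the elliptic side, Livn\'e \cite{Liv} obtained ball quotients as branched covers of the universal elliptic curve. Veech \cite{Vee} and Ghazouani and Pirio \cite{GP} studied hyperbolic structures on spaces of flat tori with cone points. These examples are of type $A$, and in the latter case positivity is the positivity of an area. For the exceptional groups we start from the following theorem, in which $f$ is the elliptic trilogarithm recalled in Section \ref{sec:eq}.

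\begin{thm}[Strachan \cite{Str}, Sections 5 and 6.1]\label{strachan}
Let $\RR\subset\h$ be a root system of type $G_2,F_4,E_6,E_7$ or $E_8$. Let $h_\alpha$ be Weyl-invariant constants with
\begin{equation}\label{quartic}
\sum_{\alpha\in\RR}h_\alpha(\alpha,z)^4=3(z,z)^2,
\end{equation}
and define $h^\vee$ by $\sum h_\alpha(\alpha,z)^2=2h^\vee(z,z)$. Then
\[
F=\tfrac12u^2\tau-\tfrac12u(z,z)+\sum_{\alpha\in\RR}h_\alpha f\big((\alpha,z),\tau\big)+G(\tau),
\qquad G'''=\tfrac1{36}(h^\vee)^2E_4(\tau),
\]
satisfies the WDVV equations for the metric $g=2\,du\,d\tau-(dz,dz)$.
\end{thm}

These solutions were found from a functional ansatz. Unlike the solutions of types $A_N$ and $B_N$ in \cite{Str}, they were given there with no geometric model, and for $G_2$ and $F_4$ they contain a free constant. Three questions arise:
\begin{itemize}
\item What is the monodromy of their twisted periods?
\item Do the twisted periods map into a ball?
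\item When do they uniformize the orbit space of the Jacobi group?
\end{itemize}

All three are answered here. Let $n$ be the rank of $\RR$, write $k=-2\pi i\nu$, and put $\kappa_\alpha=2\nu h_\alpha(\alpha,\alpha)$. Up to finite index, the monodromy is generated by $n+3$ complex reflections, indexed by the extended Dynkin diagram with two further nodes (Section \ref{sec:mon}). The main result, Theorem \ref{main}, states that if
\[
0<\nu<1,\qquad 0\le\kappa_\alpha<1,
\]
then the twisted periods define a complex hyperbolic metric of finite volume on the $(n+1)$-dimensional regular orbit space, with cone angle $\pi(1-\kappa_\alpha)$ along the mirrors. So the free constant for $G_2$ and $F_4$ is the freedom to vary two cone angles independently. Theorem \ref{ball} lists all the parameters in this range that give ball quotients. For $E_6,E_7,E_8$ the metrics live on moduli spaces of del Pezzo surfaces with an anticanonical curve (Corollary \ref{dP}).

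The plan of deforming from $\kappa=0$, and the use of conditions on cone angles in codimension one, are taken from \cite{CHL}. The proof of positivity is different. It uses neither an integral formula nor an induction over strata, but the fact that the locus where positivity fails is a union of complex hypersurfaces.

\section{The Elliptic Trilogarithm and the Period Equations}\label{sec:eq}

\subsection{Notation}

\begin{itemize}
\item Long roots have $(\alpha,\alpha)=2$. The Weyl group is $W$, the coroot lattice is $Q$, and $P=\{p:(\alpha,p)\in\Z\text{ for all }\alpha\in\RR\}$.
\item $J$ is the group of transformations of $\h\times\HH$ generated by $W$, the translations of $z$ by $P+\tau P$, and $SL_2(\Z)$, which acts by
\[
(z,\tau)\mapsto\Big(\frac z{c\tau+d},\frac{a\tau+b}{c\tau+d}\Big).
\]
\item The mirrors are the hypersurfaces $(\alpha,z)\in\Z+\tau\Z$. The quotient of their complement by $J$ is the orbifold $\M$.
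\item $q=e^{2\pi i\tau}$, $B_2(s)=s^2-s+\frac16$, and $\{s\}$ is the fractional part of $s$.
\end{itemize}

The $\kappa_\alpha$ will be the basic parameters. Their values on long and short roots are $\kappa_l,\kappa_s$, or just $\kappa$ in type $E$. They determine $\nu$ by (\ref{quartic}). We also put $\mu=\frac1{6n}\sum_{\alpha>0}\kappa_\alpha$. The values are
\[
\begin{array}{c|ccccc}
 &G_2&F_4&E_6&E_7&E_8\\ \hline
\nu&(3\kappa_l+\kappa_s)/4&\kappa_l+\kappa_s/2&3\kappa/2&2\kappa&3\kappa\\
\mu&(\kappa_l+\kappa_s)/4&(\kappa_l+\kappa_s)/2&\kappa&3\kappa/2&5\kappa/2
\end{array}
\]
and in each case $\nu=\mu+\kappa_l/2$. The parameter sets
\[
\K=\{0\le\kappa_\alpha<1,\ 0<\nu<1\},\qquad \K_0=\K\cup\{0\}
\]
are convex. When $\kappa_l$ or $\kappa_s$ vanishes, the remaining roots form a system of type $A_2$ or $D_4$.

\subsection{The elliptic trilogarithm}

Write $\simeq$ for equality up to a quadratic polynomial. We need the following formulae from \cite[Section 2]{Str}. For $|\im z|<\im\tau$,
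\begin{equation}\label{fseries}
f(z,\tau)\simeq\frac{Li_3(e^{2\pi iz})}{(2\pi i)^3}+\frac{z^3}{12}-\frac{z^2\tau}{24}
-\frac4{(2\pi i)^3}\sum_{r\ge1}\frac{q^r}{1-q^r}\,\frac{\sin^2\pi rz}{r^3}.
\end{equation}
Also $\partial_z^2f=-\frac1{2\pi i}\log(\vartheta_1/\eta)$ up to a constant. Up to $\simeq$, the function $f$ is even in $z$ and has period $1$ in $z$ and in $\tau$, while $f_0=f-z^4/(24\tau)$ has period $\tau$ in $z$. By (\ref{quartic}),
\begin{equation}\label{Fzero}
F=\frac{\big(2u\tau-(z,z)\big)^2}{8\tau}+\sum_{\alpha\in\RR}h_\alpha f_0\big((\alpha,z),\tau\big)+G(\tau).
\end{equation}
For any $v\in\h$ the first term is preserved by the linear isometry
\begin{equation}\label{shear}
(u,z,\tau)\mapsto\big(u+(v,z)+\tfrac12(v,v)\tau,\ z+v\tau,\ \tau\big).
\end{equation}
So this map preserves $\star$ when $v\in P$.

\subsection{The period equations}

Since $\partial_u$ is the unity, every twisted period is, up to an additive constant, of the form $\phi=e^{ku}\psi(z,\tau)$. From now on a \emph{solution} means such a function $\psi$. Equations (\ref{twisted}) express the second derivatives of $\psi$ in terms of its $1$-jet, and the $1$-jet at one point is arbitrary. The coefficients are polynomial in $\kappa$, and at $\kappa=0$ the solutions are spanned by $1,\tau,z_1,\dots,z_n$.

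Let $\Sol$ be the $(n+2)$-dimensional space of solutions near a base point. Evaluation at a point $x$, after analytic continuation, gives $\ev_x\in\Sol^*$. The multivalued map $x\mapsto[\ev_x]\in\mathbb P(\Sol^*)$ is a local biholomorphism, called the \emph{period map}.

Use orthonormal coordinates on $\h$, and write $c$ for the third derivatives of $F$. The equations with $a,b\in\h$ are
\begin{equation}\label{heat}
\psi_{ij}+k\Big(\delta_{ij}\psi_\tau+\sum_lc_{ijl}\psi_l\Big)-k^2c_{ij\tau}\psi=0 .
\end{equation}
For $k\ne0$ these imply the others. Indeed, since $n\ge2$, cross-differentiation of (\ref{heat}) expresses first $\psi_{l\tau}$ and then $\psi_{\tau\tau}$ in terms of the $1$-jet. So (\ref{heat}) has at most $n+2$ independent solutions.

\section{Transformation properties}

\begin{prop}\label{cov}
For each $\gamma\in J$ there is a nowhere zero holomorphic function $j_\gamma$ such that $\psi\mapsto j_\gamma\cdot\psi\circ\gamma$ takes solutions to solutions, and
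\[
|j_\gamma|^2=\frac H{H\circ\gamma},\qquad H=\im\tau\,\exp\Big(-2\pi\nu\frac{(\im z,\im z)}{\im\tau}\Big).
\]
\end{prop}

\begin{proof}
It is enough to treat generators. For $W$, $P$ and $\tau\mapsto\tau+1$ take $j_\gamma=1$. There remains $(z,\tau)\mapsto(z/\tau,-1/\tau)$. Let a hat denote evaluation at the image point. The transformation law of $\vartheta_1/\eta$ gives $\widehat{f_{zz}}=f_{zz}-z^2/(2\tau)+\text{const}$. On differentiating this and using the polarized form of (\ref{quartic}),
\begin{align*}
\hat c_{ijl}&=\tau c_{ijl}-\delta_{ij}z_l-\delta_{jl}z_i-\delta_{li}z_j,\\
\hat c_{ij\tau}&=\tau^2c_{ij\tau}+\tau\sum_lc_{ijl}z_l-\tfrac12\delta_{ij}(z,z)-z_iz_j .
\end{align*}
Put $j_\gamma=\tau\exp(-k(z,z)/2\tau)$. By the chain rule and these two formulae, the left side of (\ref{heat}) for $j_\gamma\hat\psi$ is $j_\gamma\tau^{-2}$ times the left side for $\psi$ at the image point. The formula for $|j_\gamma|$ follows from
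$(\im\hat z,\im\hat z)/\im\hat\tau=(\im z,\im z)/\im\tau-\im\big((z,z)/\tau\big)$.
\end{proof}

Since the period map is a local biholomorphism, $j_\gamma$ is unique up to a constant of modulus one. A path from the base point to one of its $J$-translates therefore defines a \emph{monodromy operator} on $\Sol$, up to such a constant. These operators form the monodromy group $\Gamma\subset PGL(\Sol)$ of $\M$.

\section{Singularity properties}

\subsection{A compactification}

Let $J'\subset J$ be the normal subgroup generated by $3P+3\tau P$ and the principal congruence subgroup of level $3$. Then $(\h\times\HH)/J'$ is a family of abelian varieties over a modular curve. Compactify it by Mumford's toroidal construction \cite{AMRT}, using the alcove decomposition of $\h_{\mathbb R}$.

Explicitly, an alcove $\{(\alpha_j,z)+m_j>0,\ 0\le j\le n\}$ gives a chart with coordinates $\exp(2\pi ia_j/3)$, where $a_j=(\alpha_j,z)+m_j\tau$. The chart is smooth, because the $a_j$ form a basis of the lattice dual to $P\oplus\Z$. Its $j$-th coordinate hyperplane corresponds to the vertex $v$ opposite the $j$-th wall, and is reached by setting $z=v\tau+\zeta$ and letting $\im\tau\to\infty$. Here $a_j(v,1)=1/n_v$, where $n_v$ is the order of $v$ modulo $P$.

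Near any point the closures of the mirrors form the linear arrangement of a root subsystem, transverse to the toroidal boundary. Blow up the strata whose root system is irreducible, in order of increasing dimension \cite{DP}. The result is a compact manifold $X$ with an action of $J/J'$ and a normal crossing divisor $D$, such that $U=X\setminus D$ has quotient $\M$. The components of $D$ are of two kinds:
\begin{itemize}
\item horizontal divisors $D_Y$, one for each stratum $Y$ with irreducible root system $\RR_Y$, including the mirrors themselves;
\item vertical divisors $D_v$, attached to vertices $v$. The root system $\RR_v=\{\alpha:(\alpha,v)\in\Z\}$ has rank $n$.
\end{itemize}
The only non-trivial element of $J$ that fixes a mirror pointwise is the reflection in it. The elements that act trivially on $D_v$ come from real translations of $(z,\tau)$ in the direction $(v,1)$. So at general points of these divisors the quotient of $X$ by $J/J'$ has the following transverse coordinates: the square of an equation of the mirror, and $\exp(2\pi ia_j)$. We call these the \emph{quotient coordinates}.

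For $\tau\in\HH$ let $X_\tau$ and $U_\tau$ be the fibres. The manifold $X_\tau$ is projective, and the strata of the horizontal part of $D$ are smooth and proper over the open modular curve.

\subsection{Exponents}

Take local coordinates with $D=\{x_1\cdots x_s=0\}$. Put $\theta_i=x_i\partial/\partial x_i$ for $i\le s$ and $\theta_i=\partial/\partial x_i$ for $i>s$.

\begin{prop}\label{exponents}
Let $\kappa\in\K$. After all solutions are multiplied by a common monomial in the $x_i$ with real exponents, the vector $\Psi=(\psi,\theta_1\psi,\dots,\theta_{n+1}\psi)^T$ satisfies $\theta_i\Psi=A_i\Psi$ with holomorphic matrices $A_i$, and for $i\le s$
\begin{equation}\label{quad}
A_i(A_i-\lambda_i)=0\quad\text{on }x_i=0,\qquad\lambda_i\ge0 .
\end{equation}
If $\lambda_i>0$, let $d_i$ be its multiplicity as an eigenvalue. The pairs $(\lambda,d)$ are as follows.
\begin{itemize}
\item[(a)] Let $\RR_Y$ have rank $r$, and put $\kappa_Y=\frac1r\sum_{\alpha\in\RR_Y^+}\kappa_\alpha$. Then $D_Y$ has $\lambda=|1-\kappa_Y|$, with $d=r$ if $\kappa_Y<1$ and $d=n+2-r$ if $\kappa_Y>1$.
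\item[(b)] Let $\RR_v$ be irreducible, and put
\[
\lambda_v=\frac{n_v}n\sum_{\alpha>0}\kappa_\alpha B_2\big(\{(\alpha,v)\}\big).
\]
In the quotient coordinate $D_v$ has $\lambda=|\lambda_v|$, with $d=1$ if $\lambda_v>0$ and $d=n+1$ if $\lambda_v<0$.
\item[(c)] If $\RR_v$ is reducible, then $\lambda=0$ or $d\ge2$.
\end{itemize}
\end{prop}

\begin{proof}
Multiplication by a monomial preserves the holomorphy of the $A_i$ and shifts the residues by scalars. By Hartogs' theorem it is therefore enough to work at a general point of each component. As $\partial_u\phi=k\phi$, we may use the components of $d\phi$ in a logarithmic frame in place of $\Psi$.

(a) By (\ref{shear}), the Weyl group of $\RR_Y$ acts on the $(u,z,\tau)$-space by affine isometries that preserve $\star$. Take affine coordinates $y$ along its fixed subspace and $w$ orthogonal to it. The pole of $f_{zzz}$ at $0$ is $-1/(2\pi iz)$, so (\ref{twisted}) reads
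\[
\partial_a\partial_b\phi=-\sum_{\alpha\in\RR_Y^+}\kappa_\alpha\frac{\alpha(a)\alpha(b)}{(\alpha,\alpha)\,\alpha(w)}\,\partial_\alpha\phi+k\,\partial_{a\circ b}\phi ,
\]
where roots are regarded as vectors or linear forms on the $w$-space, and $\circ$ is holomorphic and invariant. Let $x$ be an equation of $D_Y$. The fields $\partial_y$ and $x\partial_w$ form a logarithmic frame. By invariance, the $w$-component of $\partial_y\circ\partial_{y'}$ vanishes at $w=0$. Hence the system is holomorphic in this frame. By Schur's lemma, $\theta=\sum w_l\partial_{w_l}$ acts on $x=0$ by
\[
\theta(x\partial_w\phi)=(1-\kappa_Y)\,x\partial_w\phi,\qquad \theta(\partial_y\phi)=L\cdot x\partial_w\phi
\]
for some matrix $L$. This proves (a).

(b), (c) Use (\ref{shear}) to pass to flat coordinates $(u',\zeta,\tau)$ with $z=v\tau+\zeta$, and let $\xi=\partial_\tau$ in these coordinates. For real $a$, formula (\ref{fseries}) and the periodicity of $f_0$ give
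\[
f_0(a\tau+\zeta,\tau)\simeq-\frac{\tau^3}{24}s^2(1-s)^2+\delta_{\{a\},0}\frac{Li_3(e^{2\pi i\zeta})}{(2\pi i)^3}+\cdots,\qquad s=\{a\}+\frac\zeta\tau ,
\]
where the omitted terms contain positive powers of $q$. In (\ref{Fzero}) the terms quartic in $\zeta$ cancel. So the product is holomorphic at a general point of $D_v$, and we may calculate in the limiting algebra, which is associative.

The polynomial terms that occur are invariant under the Weyl group of $\RR_v$, which fixes no vector of $\h$. Hence $c_{\tau\tau\zeta}=0$, and for $w\in\h$
\[
\xi\star\partial_u=\xi,\qquad\xi\star\xi=c\,\partial_u,\qquad
\xi\star w=Mw:=\sum_{\alpha>0}h_\alpha B_2\big(\{(\alpha,v)\}\big)(\alpha,w)\,\alpha
\]
for a constant $c$. Associativity gives $M^2=c$, and $c\ge0$ since $M$ is real and symmetric. In the quotient coordinate the residue is the transpose of $-n_v\nu\,\xi\star$. This proves (\ref{quad}).

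The operator $M$ is a scalar on the span of each component of $\RR_v$. If there is one component, taking the trace shows that $2n_v\nu M=\lambda_v$, which is (b). Otherwise let $w,w'$ lie in different components, with scalars $m,m'$. By invariance $w\star w'=0$, and $w\star w$ equals $-(w,w)(\xi+m\partial_u)$ plus a vector in the component of $w$. Thus $(w\star w)\star w'=0$ gives $m+m'=0$. If $c\neq0$, both eigenvalues of $\xi\star$ therefore have multiplicity at least two. This is (c).
\end{proof}

Part (a) also holds at $\kappa=0$, by continuity. The vertices in (b) correspond to the end nodes of the extended Dynkin diagram. Those with $\RR_v=\RR$ have $\lambda_v=\mu$. The others are found from $B_2(0)=\frac16$, $B_2(\frac12)=-\frac1{12}$ and $B_2(\frac13)=-\frac1{18}$:
\begin{equation}\label{vertices}
\begin{array}{c|ccccc}
\RR_v\subset\RR&A_2\subset G_2&B_4\subset F_4&A_7\subset E_7&D_8\subset E_8&A_8\subset E_8\\ \hline
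n_v&3&2&2&2&3\\
\lambda_v&(3\kappa_l-\kappa_s)/4&\kappa_l&\kappa/2&\kappa&\kappa/2
\end{array}
\end{equation}

From now on solutions near $D$ are normalized as in Proposition \ref{exponents}. Let $\Sigma\subset D$ be the union of the components with $\lambda=0$. A \emph{sector} is a region in which the arguments of $x_1,\dots,x_s$ are bounded.

\begin{lem}\label{limits}
\begin{itemize}
\item[(a)] Near a point $p\in X\setminus\Sigma$ the solutions extend continuously to closed sectors, and depend continuously on $\kappa$. The functional $\ev_p$ is invariant under the local monodromy at $p$. Along a component with $\lambda>0$, a $d$-dimensional space of solutions vanishes.
\item[(b)] Near any point of $X$ the solutions are bounded on sectors by a power of $\log|x_1\cdots x_s|^{-1}$. Near a smooth point of $D$, so is $\|\ev_x\|^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
On a ray $|x_i|=e^{-t}$ one has $d\Psi/dt=-(A+O(e^{-t}))\Psi$, where $A=A_i|_{x_i=0}$. By (\ref{quad}),
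\[
e^{-tA}=1-\frac{1-e^{-\lambda t}}\lambda A\quad(\lambda>0),\qquad e^{-tA}=1-tA\quad(\lambda=0).
\]
If $\lambda>0$, Gronwall's inequality shows that $\Psi$ converges exponentially, uniformly in the other variables and locally uniformly in $\kappa$. The limits fill out $\ker A$, and satisfy the induced linear system along $x_i=0$. Since $\theta_i\Psi\to0$, the limit does not depend on $\arg x_i$. If $\lambda=0$, a fundamental matrix and its inverse grow at most polynomially in $t$. Treating one variable at a time gives all the statements except the lower bound for $\|\ev_x\|$ when $\lambda>0$.

For this, note that the first row of $A$ is a coordinate vector different from $(1,0,\dots,0)$. So $(1,0,\dots,0)$ is not a left eigenvector of $A$, and therefore does not annihilate $\ker A$. Hence some solution has a non-zero limit.
\end{proof}

Suppose that $d=1$ and $0<\lambda<1$. Then the system is non-resonant, and at a general point of the divisor it has $n+1$ holomorphic solutions and one of the form $x^\lambda\cdot(\text{unit})$. In suitable coordinates the period map is
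\begin{equation}\label{cone}
(x,y_1,\dots,y_n)\mapsto(x^\lambda,y_1,\dots,y_n).
\end{equation}
By Proposition \ref{exponents}, the divisors with $\lambda>0$ and $d=1$ are exactly the mirrors and the $D_v$ in (b) with $\lambda_v>0$. In the quotient coordinates their exponents are $(1-\kappa_\alpha)/2$ and $\lambda_v$. These numbers lie in $(0,1)$, and we call them the \emph{cone exponents}.

\section{Monodromy properties}\label{sec:mon}

Take the base point $(z_0,i)$, with $z_0$ real, small, and in the fundamental alcove. For $0\le j\le n$ let $R_j$ be the monodromy along a positive half-turn around the $j$-th wall of the alcove, where $0$ is the affine node. These operators satisfy the braid relations of the extended Dynkin diagram.

Further operators come from $SL_2(\Z)$. The quotient $(\C^*z_0\times\HH)/SL_2(\Z)$ is the space of lattices in $\C$, and its fundamental group is the braid group on three strands. Represent its standard generators, which cover $\tau\mapsto\tau+1$ and $\tau\mapsto\tau/(1-\tau)$, by paths on which $z$ is small. Let $R_a,R_b$ be their monodromy operators, formed with the cocycle $(c\tau+d)\exp\big(-kc(z,z)/2(c\tau+d)\big)$ and then multiplied by $e^{\pi i\mu}$.

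They satisfy $R_aR_bR_a=R_bR_aR_b$. Both commute with $R_1,\dots,R_n$, since $SL_2(\Z)$ acts on $z$ by scalars. Also $R_a$ commutes with $R_0$, since a path with $z$ nearly real is not disturbed when $\tau$ moves to $\tau+1$.

By a theorem of van der Lek \cite{vdL} (see also \cite{Che,IS}), the fundamental group of the mirror complement at fixed $\tau$, modulo $W\ltimes(Q+\tau Q)$, is generated by the two affine braid groups attached to the periods $1$ and $\tau$. The modular inversion exchanges these two subgroups. Hence the $n+3$ operators $R_j$ generate a subgroup $\Gamma_0$ of finite index in $\Gamma$.

Put
\[
\lambda_j=\tfrac12(1-\kappa_{\alpha_j})\quad(0\le j\le n),\qquad\lambda_a=\lambda_b=\mu,\qquad\epsilon_j=e^{\pi i\lambda_j}.
\]
By (\ref{cone}), each $R_j$ is a complex reflection with non-trivial eigenvalue $\epsilon_j^2$. For $R_a$ this is the case $v=0$, where the exponents before normalization are $\mp\mu/2$, and $R_b$ is conjugate to $R_a$. So we may write
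\[
R_j=1+i\epsilon_j\,v_j\otimes w_j,\qquad C_{ij}=w_i(v_j),\qquad C_{jj}=2\sin\pi\lambda_j ,
\]
with $v_j\in\Sol$ and $w_j\in\Sol^*$. Enlarge the extended Dynkin diagram to the tree
\[
a\ \text{---}\ b\ \overset{4}{\text{---}}\ 0\ \text{---}\ \cdots,
\]
with Coxeter labels $m_{ab}=3$, $m_{b0}=4$, and the usual labels $m_{ij}$ elsewhere.

\begin{prop}\label{cartan}
If $i\ne j$ are not adjacent then $C_{ij}=0$. If they are adjacent then
\begin{equation}\label{products}
C_{ij}C_{ji}=p_{ij}:=2\cos\pi(\lambda_i-\lambda_j)+2\cos\frac{2\pi}{m_{ij}} .
\end{equation}
In particular $p_{b0}=2\sin\pi\nu$.
\end{prop}

\begin{proof}
The $R_j$ depend analytically on $\kappa$, so it is enough to work near $\kappa=0$. At $\kappa=0$ the operators $R_0,\dots,R_n$ are the real affine reflections, $R_a$ sends $\tau$ to $\tau+1$, and $R_b$ sends $1$ to $1-\tau$. The images of the $R_j-1$ are then distinct lines. So for small $\kappa$, if $R_i$ and $R_j$ commute then $C_{ij}=C_{ji}=0$.

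Let $i,j$ be an adjacent pair other than $b,0$. At $\kappa=0$ formula (\ref{products}) holds, and $R_i,R_j$ act irreducibly on the plane spanned by $v_i,v_j$. They still do so for small $\kappa$, so the central element $(R_iR_j)^{m_{ij}}$ is a scalar on this plane. The normalized trace of $R_iR_j$ on the plane is
\[
(\epsilon_i\epsilon_j)^{-1}\operatorname{tr}R_iR_j=2\cos\pi(\lambda_i-\lambda_j)-C_{ij}C_{ji}.
\]
It can take only finitely many values, so it is constant. This gives (\ref{products}).

The last product is determined by $\det C=0$, which holds because $\dim\Sol=n+2$. Let $\Delta$ and $\tilde\Delta$ be the minors of $C$ for the finite and extended Dynkin diagrams. Expanding along the edge $b0$,
\[
(4\sin^2\pi\mu-1)\,\tilde\Delta=2\sin\pi\mu\;\Delta\;C_{b0}C_{0b}.
\]
For $G_2$ and $F_4$ one finds $\Delta=2\cos2\pi\mu-1$ and $\tilde\Delta=-4\sin\pi\nu\sin\pi\mu$. For $E_n$, with $t=\pi\kappa/2$, one finds $\tilde\Delta=-4\sin2t\,\sin3t\,\sin(n-3)t/\sin t$ and
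\[
\Delta=\frac{\cos6t\,\sin3t}{\cos2t\,\sin t},\qquad\frac{2\cos9t\,\cos t}{\cos3t},\qquad\frac{\cos15t\,\cos t}{\cos3t\,\cos5t}\qquad(n=6,7,8).
\]
In all five cases $\tilde\Delta/\Delta=-2\sin\pi\nu\,\sin2\pi\mu/\cos3\pi\mu$. Since $4\sin^2\pi\mu-1=-\cos3\pi\mu/\cos\pi\mu$, we get $C_{b0}C_{0b}=2\sin\pi\nu$. This agrees with (\ref{products}), as $\nu=\frac12+\lambda_b-\lambda_0$.
\end{proof}

On $\K$ all the $p_{ij}$ are positive. As the diagram is a tree, the $v_j$ may be scaled so that $C_{ij}=C_{ji}=-\sqrt{p_{ij}}$. They are then determined by $v_a$, which we choose to be continuous on $\K_0$ and equal to the constant function $1$ at $\kappa=0$.

\begin{prop}\label{form}
For $\kappa\in\K$ the formula $\langle v_i,v_j\rangle=C_{ij}$ defines a Hermitian form of signature $(n+1,1)$ on $\Sol$, preserved by all monodromy operators. Using the dual form, put
\[
N(x)=-\langle\ev_x,\ev_x\rangle .
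\]
Then $N\to2\im\tau$ as $\kappa\to0$, locally uniformly on each $X_\tau$.
\end{prop}

\begin{proof}
Consider a vector in $\ker C$ whose $a$-component is zero. Reading the rows of $C$ in order, it vanishes along the chain $a,b,0,\dots$, up to and including the trivalent node if there is one. The two remaining legs are of types $A_2,A_2$ for $E_6$, of types $A_1,A_3$ for $E_7$, and of types $A_1,A_2$ for $E_8$. The block of type $A_r$ is positive definite for $\kappa<2/(r+1)$, and this follows from $\nu<1$ in each case. So the vector is zero.

Hence $C$ has rank $n+2$, and the $v_j$ with $j\ne a$ are a basis of $\Sol$. Likewise the $w_j$ with $j\neq a$ are a basis of $\Sol^*$. The form is therefore well defined and non-degenerate, and $w_j=\langle\,\cdot\,,v_j\rangle$. Each $R_j$ preserves it because $C_{jj}=2\sin\pi\lambda_j$.

The signature is constant on $\K$. For small $\kappa$, deleting the node $0$ leaves a positive definite block on $v_1,\dots,v_n$ and a block close to $\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$ on $v_a,v_b$. So the signature is $(n+1,1)$.

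The monodromy operators covering $W\ltimes(Q+\tau Q)$ form a normal subgroup. It contains $R_0,\dots,R_n$ and $R_bR_0R_b^{-1}$. The reflection vectors of these operators span $\Sol$ and have a connected diagram, so the subgroup is irreducible. Hence every monodromy operator multiplies the form by a positive constant. The constant is $1$, since $\Gamma_0$ has finite index.

Finally let $\kappa\to0$. From $(R_b-1)v_a=-i\epsilon_bv_b$ we get $v_b\to-i\tau$. The line through $v_0$ tends to the line through $1-(\tilde\alpha,z)$, where $\tilde\alpha$ is the highest root, and $R_b-1$ does not vanish on it. Since $(R_b-1)v_0=-i\epsilon_b\sqrt{p_{b0}}\,v_b\to0$, we get $v_0\to0$, and then $v_1,\dots,v_n\to0$. Calculating $N$ in the basis $v_a,v_b,v_1,\dots,v_n$ and using Lemma \ref{limits}(a), we get $N\to2\operatorname{Re}(-i\tau)=2\im\tau$.
\end{proof}

\section{The Main Theorem}

Let $\B\subset\mathbb P(\Sol^*)$ be the ball of negative lines. We have to show that $N>0$. Two elementary remarks will be used.
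\begin{itemize}
\item[(A)] $N(p)\le0$ if and only if some non-zero solution $\ell$ with $\langle\ell,\ell\rangle\le0$ vanishes at $p$. In that case $N\le0$ on the whole zero set of $\ell$.
\item[(B)] If $N\ge0$ on $U_\tau$ then $N>0$ on $U_\tau$. Indeed, by the maximum principle a holomorphic immersion into a closed ball does not meet its boundary.
\end{itemize}
Remark (A) holds because a functional is negative exactly when its kernel is positive definite.

\begin{lem}\label{psh}
Let $\kappa\in\K$ and suppose that $N>0$ on $U_\tau$. Then the local functions $-\log N$ extend plurisubharmonically across $D\cap X_\tau$, and $N>0$ on $X_\tau\setminus\Sigma$. The same holds with $U,X$ in place of $U_\tau,X_\tau$.
\end{lem}

\begin{proof}
Away from $D$, the function $-\log N$ is a potential for the pull-back of the metric of $\B$. Near a smooth point of $D=\{x=0\}$, apply the Schwarz--Pick lemma to the universal covers of the transverse punctured discs. On a sector, the image of a point lies within distance $O(\log\log|x|^{-1})$ of a fixed point of $\B$. With Lemma \ref{limits}(b) this gives
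\[
-\log N\le\text{const}\cdot\log\log|x|^{-1}.
\]
A plurisubharmonic function with this bound extends across $x=0$. It then extends across the singular locus of $D$, which has codimension two. In particular it is locally bounded above. Since $N$ is continuous off $\Sigma$, it is positive there.
\end{proof}

The next lemma is the central step. It allows $\kappa$ to cross the walls $\kappa_Y=1$, on which $D_Y$ is mapped to the boundary of the ball.

\begin{lem}\label{open}
Fix $\tau$. If $N>0$ on $U_\tau$ for some $\kappa\in\K$, then the same is true for all nearby $\kappa'\in\K$.
\end{lem}

\begin{proof}
We work in $X_\tau$. Unprimed symbols refer to $\kappa$, and $N'$ refers to $\kappa'$.

\emph{Step 1: the components of $\Sigma$.} The monodromy around such a component is conjugate to $1+2\pi iA_i$, where $A_i\ne0$ and $A_i^2=0$. An isometry of this kind, for a form of signature $(n+1,1)$, is a transvection $\psi\mapsto\psi\pm i\langle\psi,\ell\rangle\ell$ with $\ell$ isotropic. Two transvections commute only if their vectors $\ell$ are proportional.

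Suppose that two components of $\Sigma$ meet. At a general point of the intersection both residues are nilpotent, so the two monodromies are simultaneously conjugate to $1+2\pi iA_1$ and $1+2\pi iA_2$. Then $A_1$ and $A_2$ are proportional. This is impossible, as their first rows are different coordinate vectors. So the components of $\Sigma$ have disjoint tubular neighbourhoods. Let $V$ be their union.

In each component of $V\setminus D$ the meridian of $\Sigma$ is central in the fundamental group. So the monodromy there multiplies $\ell$ by constants of modulus one, and $|\ell|^2/N$ is a single-valued function on $V\setminus D$. By (A) it has no zeros.

\emph{Step 2: a barrier.} By Lemma \ref{psh}, $\omega=-dd^c\log N$ is a closed positive current on the projective manifold $X_\tau$. It is smooth and strictly positive on $U_\tau$. By Boucksom's theorem \cite{Bou}, a closed positive $(1,1)$-current on a compact K\"ahler manifold whose absolutely continuous part has positive volume is cohomologous to a K\"ahler current. To such a K\"ahler current add a small multiple of the difference between $[D]$ and a smooth form in its class. This gives a function $\chi$, a K\"ahler form $\omega_0$ and a constant $\delta>0$ with
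\[
\omega+dd^c\chi\ \ge\ \omega_0+\delta[D].
\]
The function
\[
\rho=\log\frac{|\ell|^2}N+\chi
\]
is strictly plurisubharmonic on $V\setminus D$. Locally $\chi-\log N$ is at most a positive multiple of $\log|x_1\cdots x_s|$ plus a constant, while $\ell$ grows at most like a power of a logarithm by Lemma \ref{limits}(b). So $\rho\to-\infty$ along $D$.

\emph{Step 3: the maximum principle.} Choose a neighbourhood $V'\Subset V$ of $\Sigma$. By Lemmas \ref{psh} and \ref{limits}(a), $N'>0$ on the compact set $X_\tau\setminus V'$ when $\kappa'$ is near $\kappa$. Thus $Z=\{p\in U_\tau:N'(p)\le0\}$ lies in $V'$.

Suppose that $N'<0$ somewhere. Then $Z$ has interior points, so $\rho$ is not identically $-\infty$ on $Z$. Being upper semicontinuous and tending to $-\infty$ along $D$, it attains its maximum over $Z$ at some point $p$. By (A), and since $n\ge2$, the set $Z$ contains a germ of a complex curve through $p$. A strictly plurisubharmonic function cannot have a finite local maximum on a curve. Hence $N'\ge0$ on $U_\tau$, and (B) completes the proof.
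\end{proof}

\begin{lem}\label{spread}
Let $\kappa\in\K$, with $\kappa_Y\ne1$ for all $Y$. If $N>0$ on one fibre $U_{\tau_0}$, then $N>0$ on $U$.
\end{lem}

\begin{proof}
Pull the family $X_\tau$ back to $\HH$. On the total space $N$ is continuous, so $Z=\{N\le0\}$ is closed and has closed image in $\HH$. By Lemma \ref{psh} the image omits $\tau_0$. It is enough to show that the image is open.

Let $p\in Z$, and let $\Lambda$ be the local monodromy group at $p$. Move $p$ along its stratum to a point of $X_{\tau_0}$. This shows that $\Lambda$ fixes a negative functional. So $\Sol$ is the orthogonal sum of the invariant subspace $\Sol^\Lambda$ and a positive definite subspace without invariants. The invariant functional $\ev_p$ vanishes on the second summand. Take $\ell$ as in (A) and project it to $\Sol^\Lambda$. The projection is non-zero, has non-positive norm, and vanishes at $p$. So we may assume that $\ell\in\Sol^\Lambda$.

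Then $\ell$ is single-valued and bounded near $p$, hence holomorphic, and its zero hypersurface lies in $Z$. Suppose that $\tau$ were constant on a component of this hypersurface. Then $\ell$ would vanish on an open subset of a fibre. By (\ref{heat}) so would $\ell_\tau$, and hence $\ell=0$, a contradiction. Therefore $\tau$ is an open map on the hypersurface.
\end{proof}

\begin{thm}\label{main}
Let $\RR$ be of type $G_2,F_4,E_6,E_7$ or $E_8$, and let $0\le\kappa_\alpha<1$ and $0<\nu<1$. Then $\Gamma\subset PU(n+1,1)$, and the period map of the elliptic solution $F$ is a local biholomorphism into the ball $\B$ of dimension $n+1$.

It defines a complex hyperbolic metric of finite volume on $\M$. The cone angle is $\pi(1-\kappa_\alpha)$ along the mirrors, and $2\pi\lambda_v$ along each vertical divisor with $\RR_v$ irreducible and $\lambda_v>0$.
\end{thm}

\begin{proof}
Fix $\tau_0$, and consider the set of $\kappa\in\K$ for which $N>0$ on $U_{\tau_0}$. It contains all small $\kappa$, by Proposition \ref{form} and the compactness of $X_{\tau_0}$. It is open by Lemma \ref{open} and closed by (B). So it is all of $\K$.

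By Lemma \ref{spread}, $N>0$ on $U$ for $\kappa$ outside finitely many hyperplanes. By continuity and (B), this holds for every $\kappa\in\K$. The cone angles are given by (\ref{cone}). By the Schwarz--Pick lemma, the metric is bounded near $D$ by a multiple of the Poincar\'e metric of a punctured polydisc. So the volume is finite.
\end{proof}

For $\RR=E_n$, the Torelli theorem for anticanonical pairs \cite{Mer,FM} identifies the space underlying $\M$ with the moduli space of pairs $(S,E)$, where $S$ is a del Pezzo surface of degree $9-n$ and $E$ is a smooth anticanonical curve. The pair is sent to the restriction map from the root lattice $K_S^\perp$ to $\operatorname{Pic}^0(E)$.

\begin{cor}\label{dP}
The moduli spaces of del Pezzo surfaces of degrees $3,2,1$ with a smooth anticanonical curve, of dimensions $7,8,9$, carry one-parameter families of complex hyperbolic metrics of finite volume. The cone angle along the divisor of nodal surfaces takes every value in $(\pi/3,\pi)$, $(\pi/2,\pi)$ and $(2\pi/3,\pi)$ respectively.
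\end{cor}

\section{Examples of ball quotients}

\begin{defn}
A parameter $\kappa\in\K$ is uniformizing if $\Gamma$ is discrete and the period map induces an open embedding $\M\to\B/\Gamma$.
\end{defn}

\begin{thm}\label{ball}
A parameter $\kappa\in\K$ is uniformizing if and only if all its cone exponents are reciprocals of integers. With $\kappa_l=1-2/p$ and $\kappa_s=1-2/p'$, this happens in exactly the following $23$ cases:
\[
\begin{array}{c|c|l}
\RR&\dim\B&p\ \text{ or }\ (p,p')\\ \hline
G_2&3&(2,3),\ (2,4),\ (2,6),\ (2,10),\ (3,2),\ (3,3),\\
&&(3,6),\ (4,4),\ (4,12),\ (6,2),\ (6,6),\ (12,4)\\
F_4&5&(2,3),\ (2,4),\ (2,6),\ (3,2),\ (3,3),\ (3,6),\ (4,2),\ (4,4)\\
E_6&7&3,\ 4\\
E_7&8&3\\
E_8&9&\text{none}
\end{array}
\]
In each case $\Gamma$ is an arithmetic lattice and $\M$ is dense in $\B/\Gamma$.
\end{thm}

The proof occupies the rest of this section.

\subsection{The list}

Suppose that $\kappa$ is uniformizing. As $\Gamma$ is discrete, each cone exponent is rational, say $l/m$ in lowest terms. By (\ref{cone}), two nearby points with the same $y$ and the same $x^l$ have the same image in $\B/\Gamma$. So $l=1$.

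We now solve these conditions. They say that $p$, $p'$ and $p''=1/\mu$ are integers, and that each positive $\lambda_v$ in (\ref{vertices}) is the reciprocal of an integer.
\begin{itemize}
\item For $E_n$ we have $p\ge3$, so $\kappa\ge\frac13$. Then $\nu<1$ excludes $E_8$, and leaves $p=3$ for $E_7$ and $p=3,4,5$ for $E_6$. Only $p=5$ fails, as $\mu=\frac35$.
\item For $F_4$ we have $\frac1p+\frac1{p'}+\frac1{p''}=1$. The vertex $B_4$ has $\lambda_v=1-\frac2p$, which excludes $p=6$. Eight solutions remain.
\item For $G_2$ we have $\frac1p+\frac1{p'}+\frac2{p''}=1$. This has fifteen solutions, with $p''\in\{3,4,5,6,8,12\}$. The vertex $A_2$ has $\lambda_v=1-\frac2p-\frac1{p''}$, which excludes $(4,2)$, $(6,3)$ and $(10,2)$.
\end{itemize}

\subsection{Discreteness}

Take one of the $23$ parameters. Let $\mathcal O$ be the ring generated by the roots of unity $\epsilon_j^2$, and let $K$ be its field of fractions. For $m_{ij}=3,4,6$ the number $\epsilon_i\epsilon_jp_{ij}$ equals
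\[
\epsilon_i^2,\qquad\epsilon_i^2+\epsilon_j^2,\qquad\epsilon_i^2+\epsilon_j^2-\epsilon_a^{-2}
\]
respectively, so it lies in $\mathcal O$. Put $v'_a=v_a$, and $v'_j=(R_j-1)v'_i$ whenever $j$ is the next node after $i$ on moving away from $a$. Then the $\mathcal O$-span of the $v'_j$ is preserved by every $R_j$. The linear relation between the $v'_j$ is the kernel of a matrix over $\mathcal O$, so this module is a lattice in a $K$-form of $\Sol$. The invariant Hermitian form is unique up to scale, so it may be taken to be defined over $K$.

Hence $\Gamma_0$ lies in an arithmetic lattice, provided that the form is definite at the remaining infinite places of $K$. If $K$ is imaginary quadratic there are none. Seven cases are left, all of type $G_2$, and in each of them $K$ has one further place.

Here the diagram is the chain $a,b,0,1,2$. For adjacent nodes, the ratios
\[
r_{ij}=\frac{|\langle v_i,v_j\rangle|^2}{\langle v_i,v_i\rangle\langle v_j,v_j\rangle}
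\]
lie in $K$. With $A=2\cos2\pi\mu$ and $B=2\cos2\pi(\mu+\lambda_0)$, they are
\[
r_{ab}=\frac1{2-A},\quad r_{b0}=\frac{1+\cot\pi\mu\,\cot\pi\lambda_0}2,\quad
r_{01}=\frac1{4\sin^2\pi\lambda_0},\quad r_{12}=\frac{B-1}{B-A}.
\]
Galois conjugation multiplies $\lambda_0$ and $\mu$ by a common integer, modulo $1$:
\[
\begin{array}{c|ccccccc}
(p,p')&(2,3)&(2,4)&(2,10)&(3,2)&(3,6)&(4,12)&(12,4)\\ \hline
(\lambda_0,\mu)&(\frac12,\frac1{12})&(\frac12,\frac18)&(\frac12,\frac15)&(\frac13,\frac1{12})&(\frac13,\frac14)&(\frac14,\frac13)&(\frac1{12},\frac13)\\[2pt]
\text{conjugate}&(\frac12,\frac5{12})&(\frac12,\frac38)&(\frac12,\frac35)&(\frac23,\frac5{12})&(\frac23,\frac14)&(\frac14,\frac23)&(\frac5{12},\frac23)
\end{array}
\]
For each conjugate, $A<1<B$ and $\cot\pi\mu\,\cot\pi\lambda_0>-1$. So all four ratios are positive, and the five vectors have norms of one sign. Also $r_{ab}<1$ and $r_{12}<1$, so the orthogonal planes spanned by $v_a,v_b$ and by $v_1,v_2$ are definite. The conjugate form is therefore definite. Thus $\Gamma_0$, and with it $\Gamma$, is discrete in all $23$ cases.

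\subsection{Uniformization}

Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index. Let $\M'\to\M$ be the corresponding orbifold cover, with group $\Gamma/\Gamma'$. The local groups of $\M$ inject into $\Gamma$, so $\M'$ is a manifold. The period map gives a local biholomorphism $\Pi:\M'\to\B/\Gamma'$, which is surjective on fundamental groups. By the Grauert--Remmert theorem, $\M'$ has a normal compactification $X'$ that is finite over the quotient of $X$ by $J/J'$. Let $\Sigma'\subset X'$ be the part lying over $\Sigma$.

By Lemmas \ref{limits} and \ref{psh}, $\Pi$ extends holomorphically to $X'\setminus\Sigma'$. The extension is proper. Indeed, a fixed power of a meridian of $\Sigma$ has non-trivial unipotent monodromy in $\Gamma'$. By the Schwarz--Pick lemma its length tends to zero as one approaches $\Sigma$, so the image point leaves every compact subset of $\B/\Gamma'$.

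In particular $\Pi$ is surjective, and $\B/\Gamma'$ has finite volume by Theorem \ref{main}. So $\Gamma$ is a lattice. It is arithmetic, since $\Gamma_0$ lies in an arithmetic lattice.

Consider the Stein factorization
\[
X'\setminus\Sigma'\longrightarrow X''\longrightarrow\B/\Gamma' .
\]
Each prime divisor of $X''$ comes from a divisor of $X'\setminus\Sigma'$ that is not contracted. If this divisor meets $\M'$, the second map is unramified along it. If it lies over a component of $D$, then its image has dimension at most $n+1-d$, by Lemma \ref{limits}(a). So $d=1$, and the cone exponent is $1/m$ for an integer $m$. The local monodromy has order $m$, so $x^{1/m}$ is a coordinate on $X'$. By (\ref{cone}), the second map is again unramified.

By purity of the branch locus, $X''\to\B/\Gamma'$ is a covering. It is surjective on fundamental groups, so it is an isomorphism. Thus $\Pi$ has degree one. Being a local biholomorphism on $\M'$, it is an open embedding there, with dense image. Dividing by $\Gamma/\Gamma'$ completes the proof of Theorem \ref{ball}. \qed

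\section{Comments}

All the lattices in Theorem \ref{ball} are arithmetic, and no claim is made that they are new as lattices or that they are pairwise distinct. For $G_2$ the nodes $a,b,0,1$ form a diagram of type $F_4$, which links these groups to the $F_4$ family of \cite{CHL}. The cases $p=3$ of $E_6$ and $E_7$ should be compared with the periods of cubic threefolds \cite{ACT} and of K3 surfaces with an automorphism of order three \cite{MOT}. What Theorem \ref{main} adds is that each of the $23$ ball quotients belongs to a continuous family of cone metrics on an elliptic orbit space, governed by one solution of the WDVV equations. For $E_8$ the family exists although it contains no ball quotient.

The two ends of the range $0<\nu<1$ are visible in the formula $p_{b0}=2\sin\pi\nu$. At both ends the product attached to the edge between the modular generators and the affine diagram vanishes. At $\nu=0$ the potential is $-\log(2\im\tau)$, and the metric collapses to that of the modular curve.

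The Main Theorem has been proved for root systems, and not for every elliptic $\vee$-system in the sense of \cite{Str}. The Weyl group was used to calculate the exponents and to construct the Hermitian form. Lemmas \ref{psh}--\ref{spread} use only the existence of that form, the quadratic relation (\ref{quad}) and the shape of equation (\ref{heat}). It is natural to expect that every real elliptic $\vee$-system with positive constants $h_\alpha$ defines complex hyperbolic metrics for small $\nu$. This would be an elliptic version of the correspondence between $\vee$-systems and polyhedral K\"ahler metrics found in \cite{dBPV}, and it is left open here.

\end{document}
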